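\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{mclaim}{Claim}{\bfseries}{\itshape}
\newenvironment{claimproof}{\noindent{\em Proof of Claim:} }{\hfill$\diamond$\medskip}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ssat}{\operatorname{ssat}}

\title{Saturating Long Cycles with Few Edges:\\ a Proof of the F\"uredi--Kim Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Saturating Long Cycles with Few Edges}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is $C_k$-saturated if it has no cycle of length~$k$ but gains one whenever an edge is added. F\"uredi and Kim conjectured that, for all large~$k$, the minimum number of edges of such a graph on $n$ vertices is $n+\frac{n}{k-4}+O(k^2)$. We prove this for every $k\geq 700$, and we reduce the error term to $O(k)$ for $n\geq 4k$. For the same values of~$k$ we show that the minimum becomes $n+\frac{n}{2k-10}+O(k)$ if the graph may already contain cycles of length~$k$.
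\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it is edge-maximal without some fixed subgraph. A graph is {\it $F$-subgraph-free} if none of its subgraphs is isomorphic to~$F$. It is {\it $F$-semisaturated} if adding any missing edge creates a new copy of~$F$, and {\it $F$-saturated} if it has both properties. We write $\sat(n,F)$ and $\ssat(n,F)$ for the minimum number of edges of an $F$-saturated and of an $F$-semisaturated graph on $n$ vertices, respectively. Erd\H{o}s, Hajnal and Moon~\cite{EHM64} determined $\sat(n,F)$ for complete graphs~$F$, and K\'aszonyi and Tuza~\cite{KT86} proved that it is at most linear in~$n$ for every~$F$. Finding the coefficient of~$n$ is difficult even for very simple graphs; see the survey~\cite{CFFS21}.

\medskip
\noindent
{\bf Our Focus.}
We consider the cycle $C_k$ on $k$ vertices. The following question goes back to the 1978 book of Bollob\'as~\cite{Bo78}.

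\medskip
\noindent
{\it How few edges can a $C_k$-saturated graph on $n$ vertices have?}

\medskip
\noindent
A graph is $C_k$-semisaturated exactly when every two non-adjacent vertices are joined by a path of length $k-1$. Hence, $C_k$-saturated graphs are $C_k$-subgraph-free graphs of diameter at most $k-1$.

\medskip
\noindent
{\bf Our Approach.}
Parts of our proof resemble a method that Dabrowski, Eagling-Vose, K\"ohler, Ordyniak and Paulusma~\cite{DEKOP25} used to study the treedepth of $F$-subgraph-free graphs of bounded diameter. They find a long induced path, select vertices at carefully chosen offsets on it, and show that the short paths which must join these vertices complete a copy of~$F$. In the opposite direction, they join a vertex to a path along a periodic pattern in which no two of its neighbours have the critical offset.

For our lower bounds we select vertices at offset $0$ or~$1$ on two long paths with a common end. In~\cite{DEKOP25} the induced path is supplied by a Ramsey-type theorem of Galvin, Rival and Sands~\cite{GRS82}. We need to control lengths up to an additive constant, so we obtain our paths from sparsity instead. For our main upper bound we apply a periodic pattern like theirs to the spokes of a wheel.

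\medskip
\noindent
{\bf Known Results.}
For large $n$, we have $\sat(n,C_3)=n-1$~\cite{EHM64}, $\sat(n,C_4)=\lfloor (3n-5)/2\rfloor$~\cite{Ol72}, $\sat(n,C_5)=\lceil 10(n-1)/7\rceil$~\cite{Ch09} and $\sat(n,C_6)=4n/3+O(1)$~\cite{LSWZ25}. For long cycles, Barefoot et al.~\cite{BCEPST96} showed that the coefficient of~$n$ is $1+\Theta(1/k)$, and Gould, {\L}uczak and Schmitt~\cite{GLS06} improved their upper bound. F\"uredi and Kim~\cite{FK13} then proved, for $k\geq 7$ and $n\geq 2k-5$, that
\begin{align*}
n+\frac{n}{k+2}-1&<\sat(n,C_k)\leq n+\frac{n}{k-4}+O(k^2),\\
n+\frac{n}{2k-2}-2&<\ssat(n,C_k)\leq n+\frac{n}{2k-10}+O(k).
\end{align*}
They conjectured that their constructions are essentially optimal. For saturated graphs their conjecture is as follows.

\begin{conjecture}[F\"uredi and Kim~\cite{FK13}]\label{con:FK}
There is a constant $k_0$ such that $\sat(n,C_k)=n+\frac{n}{k-4}+O(k^2)$ for every $k>k_0$.
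\end{conjecture}

\noindent
The closest earlier work is by Mohammadian, Poursoltani and Tayfeh-Rezaie~\cite{MPT25}, who confirmed the conjectured coefficient of~$n$ for each fixed even $k\geq 28$. To our knowledge, the coefficient was not known for any large odd~$k$, and in the semisaturated case it was not known for any large~$k$. Table~\ref{t-table} summarizes the situation.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
 & lower bound & upper bound & this paper\\
\midrule
$\sat$, $k$ even & $n/(k-4)$~\cite{MPT25} & $n/(k-4)$~\cite{FK13} & $n/(k-4)+O(k)$\\
$\sat$, $k$ odd & $n/(k+2)$~\cite{FK13} & $n/(k-4)$~\cite{FK13} & $n/(k-4)+O(k)$\\
$\ssat$ & $n/(2k-2)$~\cite{FK13} & $n/(2k-10)$~\cite{FK13} & $n/(2k-10)+O(k)$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The minimum number of edges in excess of~$n$, for $k\geq 700$. The two middle columns show the leading terms of the known bounds for fixed~$k$. The last column holds for all $n\geq 4k$.}\label{t-table}
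\end{table}

\medskip
\noindent
{\bf Our Results.}
We prove Conjecture~\ref{con:FK} with a smaller error term. Our argument does not depend on the parity of~$k$, and all constants hidden in our $O$-notation are absolute.

\begin{theorem}[Saturated graphs]\label{thm:sat}
Let $k\geq 700$ and $n\geq 4k$. Then
\[
n+\frac{n-2}{k-4}-1\;\leq\;\sat(n,C_k)\;\leq\; n+\frac{n}{k-4}+41k.
\]
The lower bound holds for every $n\geq k$.
\end{theorem}

\noindent
A graph on fewer than $4k$ vertices has $O(k^2)$ edges, so Theorem~\ref{thm:sat} gives Conjecture~\ref{con:FK} for all~$n$. The same method shows that the semisaturated construction of F\"uredi and Kim is optimal up to $O(k)$ edges.

\begin{theorem}[Semisaturated graphs]\label{thm:ssat}
Let $n\geq k\geq 700$. Then
\[
n+\frac{n-2}{2k-10}-1\;\leq\;\ssat(n,C_k)\;\leq\; n+\frac{n}{2k-10}+3k.
\]
\end{theorem}

\noindent
Finally, we describe the extremal saturated graphs. The description implies that their treedepth is $O(k^3)$, whatever the value of~$n$.

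\begin{theorem}[Extremal graphs]\label{thm:structure}
Let $k\geq 700$ and $n\geq 4k$. Every $C_k$-saturated graph with $n$ vertices and $\sat(n,C_k)$ edges is obtained from a graph on $O(k^3)$ vertices by joining pairs of its vertices by new, internally disjoint paths of length $k-3$. Moreover, $\sat(n+k-4,C_k)=\sat(n,C_k)+k-3$ once $n$ is sufficiently large in terms of~$k$.
\end{theorem}

\noindent
Section~\ref{sec:upper} contains the constructions. The lower bounds and Theorem~\ref{thm:structure} are proved in Section~\ref{sec:lower}. None of the proofs relies on the results quoted above.

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple, and $k\geq 700$ throughout. We write $v(X)$ and $e(X)$ for the numbers of vertices and edges of a graph~$X$. The {\it length} $|P|$ of a path or cycle~$P$ is its number of edges. The {\it cycle rank} of a connected graph~$X$ is $r(X)=e(X)-v(X)+1$.

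\paragraph{Ears.}
Let $X$ be a subgraph of some graph. An {\it $X$-ear} is a path of positive length that has no edge in~$X$ and meets $X$ in exactly its two ends, or a cycle that meets $X$ in exactly one vertex. In the second case we regard this vertex as both ends. The remaining vertices of an ear are its {\it inner} vertices. We use the following standard properties of the cycle rank.

\begin{fact}\label{fact:rank}
Let $X$ be a connected graph.
\begin{enumerate}[(i)]
\item Adding an $X$-ear increases $r(X)$ by exactly~$1$. Hence, if $W\not\subseteq X$ is a path with both ends in~$X$ or a cycle meeting~$X$, then $r(X\cup W)\geq r(X)+1$.
\item If $Y\supseteq X$ is connected, then $r(Y)\geq r(X)$. In the case of equality, $Y$ is the union of $X$ and pairwise disjoint trees, each of which meets $X$ in a single vertex, called its root.
\item Every edge of $X$ lies on at most $2^{r(X)-1}$ cycles of~$X$.
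\end{enumerate}
\end{fact}

\paragraph{Leaves.}
Let $G$ be a $C_k$-semisaturated graph on $n\geq k$ vertices. Note that $G$ is connected. A {\it leaf} is a vertex of degree~$1$. The {\it core} $H$ of~$G$ is obtained by deleting all leaves, and $\Lambda$ is the set of neighbours of leaves. A {\it branch vertex} is a vertex of degree at least~$3$ in~$H$. Observations like the next one already appear in~\cite{BCEPST96,FK13}.

\begin{observation}\label{obs:core}
The following statements hold.
\begin{enumerate}[(i)]
\item The core $H$ is connected and has minimum degree at least~$2$. Moreover, $n=v(H)+|\Lambda|$ and $r(H)=r(G)$.
\item In $H$, any two non-adjacent vertices are joined by a path of length $k-1$, and any two vertices of~$\Lambda$ are joined by a path of length $k-3$.
\item There is a branch vertex.
\item If $G$ is $C_k$-subgraph-free, then every neighbour in~$H$ of a vertex of~$\Lambda$ is a branch vertex.
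\end{enumerate}
\end{observation}

\begin{proof}
If two leaves had the same neighbour, or if the neighbour of a leaf had degree~$2$, then some two vertices would be joined only by a path of length~$2$. This gives~(i). A leaf is never an inner vertex of a path, so (ii) follows by considering the two vertices or their two leaves, respectively. If (iii) fails, then $H$ is a cycle on at least $k/2$ vertices. Applying (ii) to vertices at distance~$2$ and at distance~$3$ gives both $v(H)=k+1$ and $v(H)=k+2$, a contradiction.

For (iv), suppose that $w$ has exactly two neighbours $v$ and $w'$ in~$H$, where $v\in\Lambda$. A path of length $k-1$ from the leaf at~$v$ to~$w'$ contains a path of length $k-2$ from $v$ to~$w'$. This path avoids~$w$, and adding $w$ to it yields a~$C_k$. \qed
\end{proof}

\paragraph{Threads.}
A {\it thread} is a path of positive length in~$H$ whose ends are branch vertices and whose inner vertices are not, or a cycle of~$H$ with exactly one branch vertex, which then counts as both ends. The threads partition the edges of~$H$. A cycle that uses an edge of a thread contains the whole thread. The inner vertices of a thread form an induced path, and our first choice of offsets gives the following.

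\begin{observation}\label{obs:cycles}
Every thread $T$ with $|T|\geq 12$ lies on a cycle of length $k+j$ for each $j\in\{1,\ldots,9\}$. In particular, $T$ has distinct ends and $|T|\leq k$.
\end{observation}

\begin{proof}
Take two inner vertices at distance $j+1$ along~$T$. They are non-adjacent, so they are joined by a path of length $k-1$. This path avoids the vertices between them on~$T$, and hence it closes a cycle of length $k+j$. \qed
\end{proof}

A non-empty connected subgraph $X$ of~$H$ is {\it full} if every thread either lies in~$X$ or has no edge and no inner vertex in~$X$. Equivalently, every vertex of~$X$ that has degree~$2$ in~$H$ has degree~$2$ in~$X$. For such an~$X$, let $t(X)$ be the number of threads that do not lie in~$X$. Let $\beta(X)$ be the number of ends of these threads that belong to~$X$, counted with multiplicity.

\begin{observation}\label{obs:count}
If $X$ is full, then $t(X)+\beta(X)\leq 3(r(H)-r(X))$.
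\end{observation}

\begin{proof}
Let $s$ be the number of branch vertices outside~$X$. A thread has one more edge than it has inner vertices, so $r(H)-r(X)=t(X)-s$. Counting ends of threads gives $2t(X)\geq 3s+\beta(X)$, and the statement follows. \qed
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Both constructions consist of a small graph together with many parallel paths between two of its vertices. This shape and the lengths of the paths are due to F\"uredi and Kim~\cite{FK13}.

\subsection{Allowing the Cycle}

Apart from the constant in the last term, the following bound is from~\cite{FK13}. We include a short proof for completeness.

\begin{lemma}\label{lem:upper-ssat}
If $n\geq k$, then $\ssat(n,C_k)\leq n+\frac{n}{2k-10}+3k$.
\end{lemma}

\begin{proof}
Write $n=N+t(2k-10)$ with $k\leq N<3k$ and $t\geq 0$. Let $W$ be the wheel on $N$ vertices. Any two vertices of~$W$ are joined by paths of all lengths from $2$ to $N-1$. Fix an edge $ab$ of~$W$, join $a$ to~$b$ by $t$ new paths of length $k-4$, and attach a leaf to each inner vertex of these paths. The resulting graph has $n$ vertices and $n+t+N-2$ edges.

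It suffices to show that every inner vertex~$x$ of a new path is joined to every other non-leaf vertex~$y$ by a path of length~$z$, for each $z\in\{k-3,k-2,k-1\}$. The {\it level} of a vertex on a new path is its distance from~$a$ along that path. Suppose first that $y$ also lies on a new path, possibly as an end, and let $i\leq j$ be the levels of the two vertices. We go from the vertex of level~$i$ down to~$a$, then to~$b$ by a path of length $z-k+4+j-i$ in~$W$, and then down to the vertex of level~$j$. The path in~$W$ exists, as its length is between $1$ and $k-2$. Otherwise $y\in V(W)\setminus\{a,b\}$. If $x$ has level~$i$, we go down to~$a$ and then to~$y$ by a path of length $z-i\geq 2$ in~$W$. \qed
\end{proof}

\subsection{Forbidding the Cycle}

The quadratic term in the bound of F\"uredi and Kim comes from a clique on about $k$ vertices. We replace this clique by a wheel in which exactly one of any two spokes at offset $k-2$ is present. Patterns with this property are used in~\cite{DEKOP25} to avoid an even cycle. Wheels with missing spokes were used for cycle saturation in~\cite{GLS06}.

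\begin{lemma}\label{lem:upper-sat}
If $n\geq 4k$, then $\sat(n,C_k)\leq n+\frac{n}{k-4}+41k$.
\end{lemma}

\begin{proof}
Let $M=k-2$, $\theta=M/3$ and $m=\lfloor\theta\rfloor$. We define
\begin{align*}
A_0&=\bigl(\{0,\ldots,m\}\cup\{M-m,\ldots,M-1\}\bigr)\setminus\{2\},\\
A&=A_0\cup\{M+i : 0\leq i<M,\ i\notin A_0\},
\end{align*}
and we regard $A$ as a set of residues modulo~$2M$. For every~$s$, exactly one of $s$ and $s+M$ is in~$A$. Let $W$ consist of a cycle $(v_0,\ldots,v_{2M-1})$, called the {\it rim}, and a vertex~$h$ that is adjacent to~$v_s$ if and only if $s\in A$. The rim has length $2M\neq k$, and no arc of length~$M$ joins two neighbours of~$h$. So $W$ is $C_k$-subgraph-free.

For $0\leq i<M$, there is a path of length $i+1$ from $h$ to~$v_0$ in~$W$ if and only if $i\in A$ or $-i\in A$. If $m<i<M-m$, then $M-i\notin A_0$ and so $-i\in A$. Neither $2$ nor $-2$ is in~$A$. Hence,
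\begin{equation}\label{eq:lengths}
\text{$W$ has $h$--$v_0$ paths of lengths $1,2,4,5,\ldots,k-2$, but none of length~$3$.}
\end{equation}

Write $n-v(W)=t(k-4)+\rho_1+\rho_2$, where $t\geq 2$ and $0\leq\rho_1,\rho_2\leq (k-4)/2$ are integers. Join $h$ to~$v_0$ by new paths $P_1,\ldots,P_t$ of length $k-3$. For each $a\in\{1,2\}$ with $\rho_a>0$, add a further path of length $\rho_a+1$ with the same ends as the subpath formed by the last $\rho_a+1$ edges of~$P_a$. Let $L$ be the union of all these paths, and let $G'=W\cup L$. Then $G'$ has $n$ vertices and at most $n+t+M+1$ edges.

Every $h$--$v_0$ path in~$L$ has length $k-3$. Every cycle in~$L$ has length $2k-6$ or $2\rho_a+2<k$. Together with~\eqref{eq:lengths}, this shows that $G'$ is $C_k$-subgraph-free. Call a pair of non-adjacent vertices {\it good} if it is joined by a path of length $k-1$ in~$G'$.

\begin{mclaim}\label{clm:nonrim}
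Every non-adjacent pair with a vertex outside the rim is good.
\end{mclaim}

\begin{claimproof}
If $s\notin A$, then $h$ is adjacent to $v_{s+M}$, and so $\{h,v_s\}$ is good.

The {\it level} of a vertex of~$L$ is its distance from~$h$ in~$L$. From a vertex of level~$i$ we can descend to~$h$ in $i$ steps and ascend to~$v_0$ in $k-3-i$ steps. Let $x,y\in V(L)$ be non-adjacent in~$G'$, with levels $i\leq j$. Then $j-i\leq k-4$. If $j-i\neq 1$, we descend from~$x$, ascend from~$y$, and join $h$ to~$v_0$ by a path of length $j-i+2$ from~\eqref{eq:lengths}. If $j-i=1$, we ascend from~$x$, descend from~$y$, and use the edge~$hv_0$. In this second case the two paths in~$L$ are disjoint because $x$ and $y$ are non-adjacent. In both cases the total length is $k-1$.

It remains to consider a vertex $x\in V(L)$ of level~$i$, where $1\leq i\leq k-4$, and a rim vertex $v_s\neq v_0$. As $i<M$, we can choose $\varepsilon\in\{1,-1\}$ such that the arc of length~$i$ from $v_s$ to $v_{s+\varepsilon i}$ avoids~$v_0$. If $s+\varepsilon i\in A$, we ascend from $x$ to~$v_0$, pass through $h$ to $v_{s+\varepsilon i}$, and follow this arc to~$v_s$. Otherwise $s-\varepsilon(M-i)\in A$. We then descend from $x$ to~$h$, move to $v_{s-\varepsilon(M-i)}$, and follow an arc of length $M-i$ to~$v_s$. Both paths have length $k-1$.
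\end{claimproof}

\begin{mclaim}\label{clm:rim}
At most $40M$ non-adjacent pairs of rim vertices are not good.
\end{mclaim}

\begin{claimproof}
Write such a pair as $\{v_u,v_w\}$ for integers $u,w$ with $M\leq w-u\leq 2M-2$. Let $D=w-u-(M-1)$, so $1\leq D\leq M-1$. If some integer $s\in[u,u+M-1]$ satisfies $s\in A$ and $s+D\in A$, then the path $(v_u,\ldots,v_s,h,v_{s+D},\ldots,v_w)$ shows that the pair is good.

Let $\Gamma$ be the union of the real intervals $[2j\theta+3,(2j+1)\theta-3]$ over all integers~$j$. By the definition of~$A$, every integer in~$\Gamma$ belongs to~$A$ modulo $2M=6\theta$. Suppose that $D$ is within distance $\theta-7$ of a multiple of~$2\theta$. Then the $2\theta$-periodic set $\Gamma\cap(\Gamma-D)$ contains a closed interval of length~$1$. Since $M-1\geq 2\theta+1$, it contains an integer $s\in[u,u+M-1]$, as required. The remaining values of~$D$ satisfy $|D-\theta|<7$ or $D>M-7$. There are at most $20$ of them, and each corresponds to at most $2M$ pairs.
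\end{claimproof}

\noindent
We now add edges to~$G'$, one at a time, for as long as this is possible without creating a~$C_k$. The final graph is $C_k$-saturated. No good pair becomes an edge, so by Claims~\ref{clm:nonrim} and~\ref{clm:rim} the final graph has at most $n+t+41M+1\leq n+\frac{n}{k-4}+41k$ edges. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $G$ is a $C_k$-semisaturated graph on $n\geq k$ vertices, and $H$ and $\Lambda$ are as in Section~\ref{sec:pre}. As $e(G)=n-1+r(H)$, our task is to bound $n$ in terms of~$r(H)$. We say that a thread is {\it long} if its length is at least $k-36$.

We first outline the proof. In Section~\ref{sec:find} we show that, once all long threads have been covered, the rest of~$H$ has at most $k-8$ vertices for each unit of cycle rank. In Section~\ref{sec:attach} we find a subgraph~$S$ with only a constant number of vertices for each unit of cycle rank, such that every long thread outside~$S$ extends to an $S$-ear. In Sections~\ref{sec:count-ssat} and~\ref{sec:count-sat} we show, by a choice of offsets, that two of these ears cannot share an end if both carry more vertices than the paths in Section~\ref{sec:upper}. The excess of such ears can therefore be charged to~$S$.

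\subsection{Finding a Long Thread}\label{sec:find}

For a positive integer~$q$ and a connected subgraph $X$ of~$H$, let
\[
\varphi_q(X)=q\cdot r(X)-e(X).
\]
Adding an $X$-ear $E$ changes $\varphi_q$ by $q-|E|$. We call $X$ {\it $q$-closed} if $\varphi_q(Y)<\varphi_q(X)$ for every connected $Y$ with $X\subsetneq Y\subseteq H$. Counting edges by adding cycles of length about~$k$ is an idea from~\cite{FK13}, and working with a subgraph that optimizes a linear potential is a standard device; see, for example,~\cite{KY14}.

\begin{observation}\label{obs:closure}
Every full subgraph $X_0$ is contained in a full $q$-closed subgraph $X$ with $\varphi_q(X)\geq\varphi_q(X_0)$.
\end{observation}

\begin{proof}
Among the connected subgraphs containing~$X_0$ that maximize~$\varphi_q$, let $X$ be maximal under inclusion. Then $X$ is $q$-closed. If $X$ is not full, then some vertex has degree~$2$ in~$H$ and degree~$1$ in~$X$. This vertex is not in~$X_0$, and deleting it increases~$\varphi_q$, a contradiction. \qed
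\end{proof}

\begin{lemma}\label{lem:rest}
If a full subgraph $X_0$ contains every long thread, then
\[
v(H)-v(X_0)\leq (k-8)\bigl(r(H)-r(X_0)\bigr).
\]
\end{lemma}

\begin{proof}
Let $p=k-7$ and $\varphi=\varphi_p$. The statement is equivalent to $\varphi(H)\geq\varphi(X_0)$. Let $X\supseteq X_0$ be a full $p$-closed subgraph given by Observation~\ref{obs:closure}. It suffices to show that $X=H$, so suppose that $X\neq H$. Let $\mathcal{E}$ be the set of all $X$-ears in~$H$ of length at most $k+1$. As $X$ is $p$-closed, each of them has length at least $k-6$.

\begin{mclaim}\label{clm:onear}
Every thread $T\not\subseteq X$ with $|T|>p/3$ lies on an ear in~$\mathcal{E}$.
\end{mclaim}

\begin{claimproof}
By Observation~\ref{obs:cycles}, there are cycles $Z_1,\ldots,Z_9$ through~$T$ with $|Z_j|=k+j$. Let $J$ be their union. By Fact~\ref{fact:rank}(iii), we have $r(J)\geq 5$. Build $J$ by adding the cycles in order. At most $r(J)-1$ of the cycles after~$Z_1$ contribute new edges, and each contributes at most $k+9-|T|$ of them. Hence,
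\[
\varphi(J)\geq -8+(r(J)-1)(|T|-16)\geq 4|T|-72>k.
\]
If $J$ is disjoint from~$X$, let $P$ be a shortest path between them. Then $|P|\leq k-1$ and $\varphi(X\cup P\cup J)=\varphi(X)+\varphi(J)-|P|>\varphi(X)$, a contradiction.

So some $Z_j$ meets~$X$, and $T$ lies on an $X$-ear $E\subseteq Z_j$. If $Z_1\not\subseteq X\cup E$, then Fact~\ref{fact:rank}(i) gives
\[
\varphi(X\cup E\cup Z_1)-\varphi(X)\geq 2p-(k+9)-(k+1-|T|)=|T|-24>0,
\]
which is again a contradiction. Thus $Z_1$ is a cycle of $X\cup E$ through~$T$. It therefore contains~$E$, and so $|E|\leq k+1$.
\end{claimproof}

\noindent
Call a vertex of an ear $E\in\mathcal{E}$ {\it central} if, in each direction along~$E$, at least $16$ steps are needed to reach~$X$ from it.

\begin{mclaim}\label{clm:central}
A central vertex of an ear $E\in\mathcal{E}$ lies on no other ear $E'\in\mathcal{E}$.
\end{mclaim}

\begin{claimproof}
Cutting $E'$ at its vertices in $X\cup E$ splits it into edges of~$E$ and $(X\cup E)$-ears. There is at least one such ear, since $E'\neq E$. If there are two or more, then $\varphi(X\cup E\cup E')-\varphi(X)\geq 3p-2(k+1)>0$, which is impossible. So $E'$ consists of one $(X\cup E)$-ear together with an initial and a final segment, each of which is either a single vertex of~$X$ or runs along~$E$ from an end of~$E$. As $X$ is $p$-closed, $E\cup E'$ has at least $2p+1$ edges. The two segments therefore have total length at most $2(k+1)-(2p+1)=15$, so they contain no central vertex of~$E$.
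\end{claimproof}

\noindent
Every ear $E\in\mathcal{E}$ has a central branch vertex. Otherwise, a subpath of~$E$ of length $|E|-30\geq k-36$ would lie in a single thread, and this would be a long thread that is not in~$X_0$.

Let $X'$ be the union of~$X$ and all ears in~$\mathcal{E}$. Then $X'$ is full, and adding the ears one at a time shows that $\varphi(X')\geq\varphi(X)-8|\mathcal{E}|$. Choose a central branch vertex on each ear. By Claim~\ref{clm:central}, these vertices are distinct and have degree~$2$ in~$X'$, so $\beta(X')\geq|\mathcal{E}|$. By Claim~\ref{clm:onear}, every thread that is not in~$X'$ has length at most~$p/3$. Observation~\ref{obs:count} now yields
\[
\varphi(H)-\varphi(X')\geq \frac{p}{3}\bigl(t(X')+|\mathcal{E}|\bigr)-\frac{p}{3}\,t(X')\geq 8|\mathcal{E}|.
\]
Hence $\varphi(H)\geq\varphi(X)$, which contradicts the fact that $X$ is $p$-closed. \qed
\end{proof}

\subsection{Attaching the Long Threads}\label{sec:attach}

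If there is a long thread, we fix one, call it~$T_0$, and let $a_0$ be one of its ends. Otherwise, we let $a_0$ be any branch vertex. Applying Observation~\ref{obs:closure} to the single vertex~$a_0$ gives a full $180$-closed subgraph~$S$ that contains~$a_0$ and satisfies $e(S)\leq 180\,r(S)$. We fix $S$ for the rest of Section~\ref{sec:lower}. Note that
\begin{equation}\label{eq:S}
\text{either $S$ is a single vertex, or $v(S)\leq 180\,r(S)$.}
\end{equation}
As $S$ is $180$-closed, Fact~\ref{fact:rank}(ii) has the following consequence.

\begin{observation}\label{obs:trees}
Let $Y\supseteq S$ be a connected subgraph of~$H$ with at most $180$ edges outside~$S$. Then $Y$ is the union of~$S$ and pairwise disjoint trees, one rooted at each vertex of~$S$. In particular, two vertices of the same tree are joined by a unique path in~$Y$. A path of~$Y$ between different trees consists of the two tree paths to the roots and a path in~$S$ between the roots.
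\end{observation}

\begin{lemma}\label{lem:handle}
Every long thread $T\not\subseteq S$ extends to an $S$-ear $R\cup T\cup R'$ that has distinct ends and length at most~$k$. Here, $R$ and $R'$ are paths of length at most~$36$, possibly~$0$, that lead from the ends of~$T$ to~$S$ and use no edge of a long thread.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the ends of~$T$. By Observation~\ref{obs:cycles}, there are $a$--$b$ paths $P_1$ and $P_2$ such that $T\cup P_j$ is a cycle of length $k+j$. Thus $|P_1|\leq 37$ and $|P_2|\leq 38$. In the same way, the ends of~$T_0$ are at distance at most~$37$.

If $T\neq T_0$, take a middle vertex of each of these two threads. Each is at distance at least $(k-37)/2$, along its thread, from both ends of that thread. As the two vertices are at distance at most $k-1$ in~$H$, some end of~$T_0$ is at distance at most~$36$ from some end of~$T$. So, whether or not $T=T_0$, there is a path~$P_0$ of length at most~$73$ from $a_0$ to $\{a,b\}$.

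Observation~\ref{obs:trees} applies to $Y=S\cup P_0\cup P_1\cup P_2$, which has at most $148$ edges outside~$S$. As $P_1\neq P_2$, the vertices $a$ and $b$ lie in different trees. Hence, $P_1$ consists of a path~$R$ from $a$ to~$S$, a path of positive length in~$S$, and a path~$R'$ from $S$ to~$b$. Since $S$ is full, $R\cup T\cup R'$ is an $S$-ear. It is a proper subpath of the cycle $T\cup P_1$, so it has length at most~$k$. Finally, if $P_1$ used an edge of a long thread, then it would contain that whole thread, which is impossible as $|P_1|\leq 37$. \qed
\end{proof}

For each long thread $T\not\subseteq S$ we fix an ear as in Lemma~\ref{lem:handle}. We call it the {\it handle} of~$T$, and we call $R$ and $R'$ its {\it stems}. Let $m$ now denote the number of handles, let $S'$ be the union of~$S$ and all handles, and let $r'=r(H)-r(S')$. Each handle has an edge that lies on no other handle, so $r(S')\geq r(S)+m$. Moreover, $S'$ is full and contains every long thread. By Lemma~\ref{lem:rest},
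\begin{equation}\label{eq:split}
r(H)\geq r(S)+m+r' \qquad\text{and}\qquad v(H)-v(S')\leq (k-8)\,r'.
\end{equation}
If $S$ is a single vertex, then $m=0$, because a handle has distinct ends.

The next lemma determines how two vertices near the middles of two handles can be joined. Let $I$ be the set of the $16$ integers from $\lfloor k/2\rfloor-17$ to $\lfloor k/2\rfloor-2$.

\begin{lemma}\label{lem:pair}
Let $z\in\{k-3,k-1\}$. Let $E_1$ and $E_2$ be distinct handles of length at least $(z+k-3)/2$ with a common end~$h$, and let $h_1$ and $h_2$ be their other ends. Let $x_i$ be the vertex at distance~$i$ from~$h$ along~$E_1$, and let $y_j$ be the vertex at distance~$j$ from~$h$ along~$E_2$. There is an integer~$s$ such that the following holds for all $i,j\in I$ with $i+j\neq s$. If $H$ has an $x_i$--$y_j$ path of length~$z$, then $S$ has
\begin{itemize}
\item an $h$--$h_1$ path of length $z-|E_1|+i-j$, or
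\item an $h$--$h_2$ path of length $z-|E_2|+j-i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_1$ and $T_2$ be the long threads of $E_1$ and~$E_2$. Let $i,j\in I$, and let $Q$ be an $x_i$--$y_j$ path of length~$z$. Stems have length at most~$36$, so $x_i$ and $y_j$ are inner vertices of $T_1$ and~$T_2$, respectively. Hence, $Q$ follows $T_1$ to one of its ends~$u_1$, continues along a path~$Q_0$ to an end~$u_2$ of~$T_2$, and then follows~$T_2$. For $a\in\{1,2\}$, let $R_a$ be the stem of~$E_a$ at~$u_a$, and let $g_a\in\{h,h_a\}$ be the end of~$R_a$ in~$S$. Let $d_1$ be the distance from $x_i$ to~$g_1$ along~$E_1$, and let $d_2$ be the distance from $y_j$ to~$g_2$ along~$E_2$. Then
\begin{equation}\label{eq:Q}
|Q_0|=z-d_1-d_2+|R_1|+|R_2|.
\end{equation}
Both $d_1$ and $d_2$ are at least $\lfloor k/2\rfloor-17$, so $z-d_1-d_2\leq 34$. It follows that $Y=S\cup R_1\cup R_2\cup Q_0$ has at most $34+4\cdot 36=178$ edges outside~$S$. So Observation~\ref{obs:trees} applies to~$Y$, and $R_a$ is the tree path from $u_a$ to its root~$g_a$. If $g_1\neq g_2$, then $Q_0$ consists of $R_1$, $R_2$ and a $g_1$--$g_2$ path in~$S$, which has length $z-d_1-d_2$ by~\eqref{eq:Q}. If $g_1=g_2$, then $Q_0$ is the unique $u_1$--$u_2$ path in the tree $R_1\cup R_2$.

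\medskip
\noindent
{\bf Case 1:} $g_1=g_2=h$. Then $|Q_0|\leq|R_1|+|R_2|$, so $z\leq d_1+d_2=i+j\leq k-4$, a contradiction.

\medskip
\noindent
{\bf Case 2:} $g_1=h_1$ and $g_2=h_2$. Then $d_1+d_2=|E_1|+|E_2|-i-j>z$, so we must have $h_1=h_2$. In this case $R_1$, $R_2$ and $Q_0$ depend only on $E_1$, $E_2$ and~$h$. Hence, \eqref{eq:Q} holds for only one value of $i+j$, and we let $s$ be this value. (If this case never arises, then $s$ is arbitrary.)

\medskip
\noindent
{\bf Case 3:} $(g_1,g_2)=(h_1,h)$ or $(g_1,g_2)=(h,h_2)$. Then $g_1\neq g_2$, and $d_1+d_2$ equals $|E_1|-i+j$ or $|E_2|+i-j$, respectively. These are the two outcomes of the lemma. \qed
\end{proof}

\subsection{Counting when the Cycle is Allowed}\label{sec:count-ssat}

We give each vertex $v$ of~$H$ the {\it weight} $w(v)=2$ if $v\in\Lambda$, and $w(v)=1$ otherwise. By Observation~\ref{obs:core}(i), the total weight is~$n$.

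\begin{lemma}\label{lem:lower-ssat}
It holds that $n\leq (2k-10)\,r(H)+2$.
\end{lemma}

\begin{proof}
The inner vertices of a handle have total weight at most $2k-2$. Call a handle {\it heavy} if this total is at least $2k-9$. A heavy handle has length at least $k-3$, and at most seven of its inner vertices are outside~$\Lambda$.

Suppose that two heavy handles $E_1$ and $E_2$ have a common end. We apply Lemma~\ref{lem:pair} with $z=k-3$. As $|I|=16$, there is an $i\in I$ with $x_i,y_i\in\Lambda$ and $2i\neq s$. By Observation~\ref{obs:core}(ii), the vertices $x_i$ and $y_i$ are joined by a path of length $k-3$. So, for some $a\in\{1,2\}$, there is an $h$--$h_a$ path of length $k-3-|E_a|\leq 0$. This is impossible, since $h\neq h_a$.

Hence, the number $m_+$ of heavy handles is at most $v(S)/2$. By~\eqref{eq:S}, we have $2v(S)+8m_+\leq 1080\,r(S)+2$. Using~\eqref{eq:split} and $1080\leq 2k-10$, we conclude that
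\[
n\leq 2v(S)+8m_++(2k-10)\,m+2(k-8)\,r'\leq (2k-10)\,r(H)+2,
\]
as claimed. \qed
\end{proof}

As $e(G)=n-1+r(H)$, Theorem~\ref{thm:ssat} follows from Lemmas~\ref{lem:upper-ssat} and~\ref{lem:lower-ssat}.

\subsection{Counting when the Cycle is Forbidden}\label{sec:count-sat}

For saturated graphs we use offset~$1$ instead of offset~$0$. We also have to show that the leaves can be paid for.

\begin{lemma}\label{lem:lower-sat}
Suppose that $G$ is $C_k$-saturated, and let $\sigma=(k-4)\,r(H)+2-n$. Then $\sigma\geq 0$. Moreover, all but $O(k(\sigma+1))$ vertices of~$G$ are inner vertices of threads of length $k-3$.
\end{lemma}

\begin{proof}
Let $m_+$ and $m_-$ be the numbers of handles of length greater than $k-3$ and less than $k-3$, respectively.

\begin{mclaim}\label{clm:few}
It holds that $m_+\leq v(S)/2$.
\end{mclaim}

\begin{claimproof}
It suffices to show that no two handles $E_1$ and $E_2$ of length at least $k-2$ have a common end. Suppose otherwise, and apply Lemma~\ref{lem:pair} with $z=k-1$. Choose $i$ such that $i,i+1\in I$ and $2i+1\neq s$. The vertices $x_i$ and $y_{i+1}$ are inner vertices of different threads. They are therefore non-adjacent and joined by a path of length $k-1$. So $S$ has an $h$--$h_1$ path of length $k-2-|E_1|$ or an $h$--$h_2$ path of length $k-|E_2|$. The first is impossible, since $k-2-|E_1|\leq 0$ and $h\neq h_1$. The second forms a~$C_k$ together with~$E_2$.
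\end{claimproof}

\noindent
For $v\in V(S')\setminus V(S)$, let $\mu(v)\geq 1$ be the number of handles that contain~$v$. Call a vertex $v\in\Lambda$ {\it unpaid} if either $v\notin V(S')$, or $v\in V(S')\setminus V(S)$ and $\mu(v)=1$. Every vertex of a long thread, including each end, has a neighbour of degree~$2$ in~$H$. So, by Observation~\ref{obs:core}(iv), no vertex of~$\Lambda$ lies on a long thread.

\begin{mclaim}\label{clm:unpaid}
There are at most $3r'$ unpaid vertices.
\end{mclaim}

\begin{claimproof}
First let $v\in\Lambda\setminus V(S')$. By Observation~\ref{obs:core}(iv), either $v$ is the inner vertex of a thread of length~$2$, or $v$ is an end of at least three threads of length~$1$. None of these threads is in~$S'$. As a thread has only two ends, there are at most $t(S')$ such vertices~$v$.

Now let $v\in\Lambda$ be a vertex outside~$S$ that lies on exactly one handle~$E$. Then $v$ is an inner vertex of a stem of~$E$. Let $v^+$ be the next vertex of this stem in the direction away from~$S$. By Observation~\ref{obs:core}(iv), $v^+$ is a branch vertex. If $v^+$ were on a second handle, then it would be on a stem of that handle. By Observation~\ref{obs:trees}, the two stems would agree from $v^+$ to~$S$, contradicting $\mu(v)=1$. So $v^+$ lies on~$E$ only. It thus has degree~$2$ in~$S'$ and is an end of a thread that is not in~$S'$. As $v^+$ determines~$v$, there are at most $\beta(S')$ such vertices~$v$. The claim follows from Observation~\ref{obs:count}.
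\end{claimproof}

\noindent
Let $B$ be the set of vertices $v\in V(S')\setminus V(S)$ such that $v$ is an end of a long thread and $\mu(v)\geq 2$. Let $b=\sum_{v\in B}\mu(v)$. A vertex $v\in V(S')\setminus V(S)$ satisfies $w(v)\leq\mu(v)$ unless it is unpaid, in which case $w(v)=\mu(v)+1$. If $v\in B$, then even $w(v)=1\leq\mu(v)/2$. As handles have length at most~$k$,
\[
\sum_{v\in V(S')\setminus V(S)}\mu(v)\;=\;\sum_{\text{handles }E}(|E|-1)\;\leq\;(k-4)\,m+3m_+-m_-.
\]
We add up the weights, using~\eqref{eq:split} and Claim~\ref{clm:unpaid}, and obtain
\[
n\leq 2v(S)+(k-4)\,m+3m_+-m_--\frac{b}{2}+(k-8)\,r'+3r'.
\]
By~\eqref{eq:S} and Claim~\ref{clm:few}, we have $2v(S)+3m_+\leq 630\,r(S)+2\leq (k-5)\,r(S)+2$. Since $r(H)\geq r(S)+m+r'$, it follows that
\begin{equation}\label{eq:slack}
\sigma\;\geq\; r(S)+m_-+\frac{b}{2}+r'\;\geq\;0.
\end{equation}

For the second statement, consider a handle with a stem of positive length. Its long thread has an end $v\notin V(S)$. Either $v\in B$, or $\mu(v)=1$ and the branch vertex~$v$ is an end of a thread that is not in~$S'$. So there are at most $b+\beta(S')\leq b+3r'$ such handles. By~\eqref{eq:S}, \eqref{eq:slack} and Claim~\ref{clm:few}, each of $v(S)$, $m_+$, $m_-$, $b$ and~$r'$ is $O(\sigma+1)$. Hence, all but $O(\sigma+1)$ handles are threads of length $k-3$. The other handles, the subgraph~$S$ and the vertices outside~$S'$ have total weight $O(k(\sigma+1))$. \qed
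\end{proof}

Theorem~\ref{thm:sat} follows from Lemmas~\ref{lem:upper-sat} and~\ref{lem:lower-sat}. The same two lemmas give our last result.

\begin{proof}[of Theorem~\ref{thm:structure}]
Let $G$ be a $C_k$-saturated graph with $n\geq 4k$ vertices and $\sat(n,C_k)$ edges. By Lemma~\ref{lem:upper-sat}, we have $r(H)\leq\frac{n}{k-4}+41k+1$, and so $\sigma=O(k^2)$. By Lemma~\ref{lem:lower-sat}, all but $O(k^3)$ vertices are inner vertices of threads of length $k-3$. These threads have distinct ends and contain no vertex of~$\Lambda$, which proves the first statement.

If $n$ is large in terms of~$k$, then two of these threads, say $T_1$ and~$T_2$, have the same pair of ends. Let $G^+$ be obtained from~$G$ by adding a third path~$T_3$ of length $k-3$ between these ends. Deleting the inner vertices of any one of $T_1,T_2,T_3$ from~$G^+$ leaves a copy of~$G$. Every cycle of~$G^+$, and every pair of vertices of~$G^+$, lies in one of these three copies. So $G^+$ is $C_k$-saturated, and $\sat(n+k-4,C_k)\leq\sat(n,C_k)+k-3$.

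Thus, on each residue class modulo $k-4$, the integer $(k-4)\sat(n,C_k)-(k-3)n$ is eventually non-increasing in~$n$. By Theorem~\ref{thm:sat} it is bounded from below, so it is eventually constant. This proves the second statement. \qed
\end{proof}

\section{Conclusions}\label{sec:con}

We determined $\sat(n,C_k)$ and $\ssat(n,C_k)$ up to an additive term $O(k)$ for all $k\geq 700$ and $n\geq 4k$, and in doing so we proved the conjecture of F\"uredi and Kim. Three questions remain.

First, what is the smallest $k_0$ for which Conjecture~\ref{con:FK} holds? We chose the constant $700$ to keep the proofs short. Some threshold is needed, because the coefficient of~$n$ for $k=6$ is $4/3$ rather than $3/2$~\cite{LSWZ25}. Our results say nothing about $k<700$, where the even values from $28$ onwards are covered by~\cite{MPT25}.

Second, Theorem~\ref{thm:structure} shows that $\sat(n,C_k)-n-\frac{n}{k-4}$ is eventually periodic in~$n$. By Theorem~\ref{thm:sat}, its values lie between $-2$ and $41k$. We do not know their order of growth in~$k$.

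Third, our construction in Lemma~\ref{lem:upper-sat} needs a rim of length $2k-4$ and two further paths. Is $\sat(n,C_k)=O(k)$ throughout the range $k\leq n<4k$? A positive answer would make the error term $O(k)$ valid for every $n\geq k$.

\begin{thebibliography}{10}

\bibitem{BCEPST96}
Barefoot, C.A., Clark, L.H., Entringer, R.C., Porter, T.D., Sz\'ekely, L.A., Tuza, Z.: Cycle-saturated graphs of minimum size. Discrete Mathematics \textbf{150}, 31--48 (1996)

\bibitem{Bo78}
Bollob\'as, B.: Extremal Graph Theory. Academic Press (1978)

\bibitem{Ch09}
Chen, Y.: Minimum $C_5$-saturated graphs. Journal of Graph Theory \textbf{61}(2), 111--126 (2009)

\bibitem{CFFS21}
Currie, B.L., Faudree, J.R., Faudree, R.J., Schmitt, J.R.: A survey of minimum saturated graphs. Electronic Journal of Combinatorics, Dynamic Survey DS19, second edition (2021)

\bibitem{DEKOP25}
Dabrowski, K.K., Eagling-Vose, T., K\"ohler, N., Ordyniak, S., Paulusma, D.: Bounding width on graph classes of constant diameter. arXiv:2505.19926 (2025)

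\bibitem{EHM64}
Erd\H{o}s, P., Hajnal, A., Moon, J.W.: A problem in graph theory. American Mathematical Monthly \textbf{71}, 1107--1110 (1964)

\bibitem{FK13}
F\"uredi, Z., Kim, Y.: Cycle-saturated graphs with minimum number of edges. Journal of Graph Theory \textbf{73}(2), 203--215 (2013)

\bibitem{GRS82}
Galvin, F., Rival, I., Sands, B.: A Ramsey-type theorem for traceable graphs. Journal of Combinatorial Theory, Series B \textbf{33}(1), 7--16 (1982)

\bibitem{GLS06}
Gould, R., {\L}uczak, T., Schmitt, J.: Constructive upper bounds for cycle-saturated graphs of minimum size. Electronic Journal of Combinatorics \textbf{13}, R29 (2006)

\bibitem{KT86}
K\'aszonyi, L., Tuza, Z.: Saturated graphs with minimal number of edges. Journal of Graph Theory \textbf{10}(2), 203--210 (1986)

\bibitem{KY14}
Kostochka, A., Yancey, M.: Ore's conjecture on color-critical graphs is almost true. Journal of Combinatorial Theory, Series B \textbf{109}, 73--101 (2014)

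\bibitem{LSWZ25}
Lan, Y., Shi, Y., Wang, Y., Zhang, J.: The saturation number of $C_6$. Discrete Mathematics \textbf{348} (2025)

\bibitem{MPT25}
Mohammadian, A., Poursoltani, M., Tayfeh-Rezaie, B.: On saturation numbers of complete multipartite graphs and even cycles. arXiv preprint (2025)

\bibitem{Ol72}
Ollmann, L.T.: $K_{2,2}$-saturated graphs with a minimal number of edges. Proc. 3rd Southeastern Conference on Combinatorics, Graph Theory and Computing, pp. 367--392 (1972)

\end{thebibliography}
\end{document}
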